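\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Isomorphic Cayley digraphs of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\cZ{\mathcal{Z}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\sg}[1]{\langle {#1}\rangle}
\newcommand{\case}[1]{\medskip\noindent{\sc Case #1.}}

\begin{document}

\maketitle

\begin{abstract}
A finite group is a DCI-group if any two of its isomorphic Cayley digraphs are related by a group automorphism. We prove that an abelian group whose Sylow $p$-subgroup has rank at most $\min\{p,5\}$ for every prime $p$ is a DCI-group if and only if each Sylow subgroup is elementary abelian or cyclic of order $4$. The bound on the rank is best possible for $p=2,3,5$. The proof rests on a theorem valid in every rank: if the order of an abelian group is not divisible by $8$, then the connection sets of isomorphic Cayley digraphs are related by a map that acts on each Sylow subgroup separately.
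\end{abstract}

\section{Introduction}

Let $G$ be a finite abelian group, written additively, and let $G_p$ be its Sylow $p$-subgroup. For $S\subseteq G$, the {\em Cayley digraph} $\cay(G,S)$ has vertex set $G$ and arcs $(x,x+s)$, $s\in S$. The group $G$ is a {\em DCI-group} if $\cay(G,S)\cong\cay(G,T)$ always implies that $T=\alpha(S)$ for some $\alpha\in\aut(G)$. The problem of finding these groups goes back to \'Ad\'am and Babai (see \cite{Bab77,Pal26}). It also underlies the isomorphism problem of Haar graphs: in their work on the tetravalent cyclic case, Koike and Kov\'acs \cite{KK14} settle several cases by passing to Cayley digraphs.

A Sylow subgroup of an abelian DCI-group is elementary abelian or $\Z_4$ (see \cite[Section 2]{Pal26}). Muzychuk \cite{Muz97} proved the converse for cyclic groups. The group $\Z_p^k$ is a DCI-group for $k\le 5$ (see \cite{HM01,FK18}). Much less is known about how different primes interact. Kov\'acs and Muzychuk \cite{KM09} conjectured that the DCI-property passes to direct products of groups of coprime orders, and P\'alfy \cite{Pal26} counts this among the three main problems of the subject. For abelian groups it has been verified for $\Z_p^4\times\Z_q$ \cite{KR22}, for $\Z_p^2\times\Z_q^2$ and $\Z_p^2\times\Z_n$ with $pn$ square-free \cite{KMPRS23}, and under strong arithmetic conditions on the order \cite{Dob18}. Wu, Qin, Yu and Gao \cite{WQYG26} treat cube-free orders under the additional hypothesis that a chain of block systems with prime ratios exists. As far as we know, the literature does not cover even the groups $\Z_n^2$ with $n$ square-free. Our main result is the following.

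\begin{thm}\label{MAIN1}
Let $G$ be a finite abelian group such that $G_p$ has rank at most $\min\{p,5\}$ for every prime $p$. Then $G$ is a DCI-group if and only if each $G_p$ is elementary abelian or isomorphic to $\Z_4$.
\end{thm}

Thus, for square-free $n$, the group $\Z_n^2$ is always a DCI-group, $\Z_n^3$ is one if $n$ is odd, and $\Z_n^5$ is one if $\gcd(n,6)=1$. The passage from $G$ to its Sylow subgroups needs no assumption on the rank or the exponent.

\begin{thm}\label{MAIN2}
Let $G$ be a finite abelian group with $8\nmid|G|$. If $\cay(G,S)\cong\cay(G,T)$, then there is an isomorphism $f$ from the first digraph to the second such that $f(0)=0$, $f(G_p)=G_p$ for all $p$, and
\[
T=\Big\{\sum_p f(s_p): s\in S\Big\},
\]
where $s_p$ is the component of $s$ in $G_p$.
\end{thm}

\noindent{\bf Remark.}
The bound in Theorem \ref{MAIN1} cannot be raised for any of $p=2,3,5$, see Example \ref{sharp}. We do not determine the best bound for $p\ge7$. Every DCI-group of odd order is abelian \cite{Pal26}. Hence Theorem \ref{MAIN1} classifies all DCI-groups, abelian or not, whose order is odd and divisible neither by $3^4$ nor by the sixth power of a prime.

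\medskip

The proof has three steps. In Section 2 we place the two regular groups given by an isomorphism in a solvable group, as Muzychuk \cite{Muz99} did for cyclic groups. Our minimal choice resembles that of Hirasaka and Muzychuk \cite{HM01}, but we carry Schur's multipliers along with the regular groups. In Section 3 we show that the adjacency operator has a basis of eigenvectors, each of which is a character on a coset for both regular groups. This gives Theorem \ref{MAIN2}, because a character is the product of its $p$-parts. What remains is a problem about subspaces of $\F_p^k$, solved in Section 4. None of the positive DCI-results above is used. The classification of finite simple groups enters through a theorem of Li \cite{Li03}.

\section{A solvable group of automorphisms}

All groups are finite, and permutations are composed from right to left. For basic facts on permutation groups see \cite{DM96}. The block systems of a group that contains an abelian regular subgroup $P$ are orbit partitions of subgroups of $P$. The {\em multipliers} of $P$ at a point $b$ are the permutations $t(b)\mapsto t^m(b)$ $(t\in P)$, where $\gcd(m,|P|)=1$. For $m=-1$ we get the {\em inversion} of $P$ at $b$.

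In this section and the next, $G$ is abelian, $8\nmid|G|$, and $\cay(G,S)\cong\cay(G,T)$. An {\em isomorphism} means one from $\cay(G,S)$ to $\cay(G,T)$. We write $A=\aut(\cay(G,S))$, $R$ for the group of translations of $G$, and $H$ for the group generated by $R$ and its multipliers $\sigma_m:x\mapsto mx$. Note that $H$ normalizes every subgroup of $R$.

\begin{thm}\label{solv}
There are an isomorphism $f_0$ and a solvable group $X\le A$ such that the following hold for every $f\in f_0X$.
\begin{enumerate}[(a)]
\item $X$ contains $R$, $f^{-1}Rf$ and all the elements $f^{-1}\sigma_mf\sigma_m^{-1}$.
\item $X$ is normalized by $H$ and by $f^{-1}Hf$.
\item If $G_2\cong\Z_4$, then $X$ has a block of size $\equiv2\pmod4$.
\end{enumerate}
\end{thm}

We need three lemmas. The first is Schur's multiplier argument (see \cite[Theorem 23.9]{Wie64}).

\begin{lem}\label{schur}
If $f$ is an isomorphism, then so is $\sigma_m^{-1}f\sigma_m$.
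\end{lem}

\begin{proof}
It suffices to take for $m$ a prime not dividing $|G|$. Modulo $m$, the $m$th power of the adjacency matrix of $\cay(G,S)$ is the adjacency matrix of $\cay(G,mS)$, and likewise for $T$. So $f$ maps $\cay(G,mS)$ to $\cay(G,mT)$, which is the assertion.
\end{proof}

\begin{lem}\label{inv}
Let $L$ be an abelian regular subgroup of a primitive affine group of odd degree. If an inversion of $L$ normalizes this group, then $L$ is its socle.
\end{lem}

\begin{proof}
Identify the points with the socle $V$. All inversions of $L$ normalize $V$. Each is thus an affine involution with a single fixed point $b$, and hence equals $x\mapsto 2b-x$. Since $|L|$ is odd, every element of $L$ is a product of two inversions. Therefore $L\le V$.
\end{proof}

Li \cite[Theorem 1.1]{Li03} proved the following. Suppose that a primitive group is not affine and contains an abelian regular subgroup. Then its socle is $Q^l$ in product action of degree $m^l$, where $l\ge1$ and $Q$ is a non-abelian simple group of degree $m$. Every abelian regular subgroup has the form $L_1\times\dots\times L_l$, where $L_i$ is regular of degree $m$ and normalizes $Q$. Moreover, one of the following holds:
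\begin{enumerate}[(i)]
\item $m$ is a prime;
\item $Q=A_m$;
\item $(Q,m)=(M_{12},12)$ or $(\PSL_2(8),9)$;
\item $Q=\PSL_d(q)$, $m=(q^d-1)/(q-1)$, and each $L_i$ is a Singer subgroup of $\PGL_d(q)$.
\end{enumerate}

\begin{lem}\label{class}
In this situation there is a $Q$-conjugacy class $\cC$ of non-trivial cyclic subgroups of $\aut(Q)$ such that every possible $L_i$ contains a member of $\cC$. It depends only on the permutation group $Q$, and it is $\aut(Q)$-invariant unless $(Q,m)=(A_6,6)$.
\end{lem}

\begin{proof}
Use the first of (i)--(iv) that applies. In (i) take the Sylow $m$-subgroups of $Q$. In (ii) take the semiregular subgroups of $S_m$ of order $r$, where $r$ is the least prime divisor of $m$. They are conjugate under $A_m$, as each is normalized by an odd permutation. In $M_{12}$ take the semiregular subgroups of order $3$ (class $3B$). In $\PSL_2(8)$ take the subgroups of order $3$. These are the centers of the Sylow $3$-subgroups of $\aut(Q)$, so the self-centralizing group $L_i$ contains one. In (iv) take the Singer subgroups; they are conjugate in $\PGL_d(q)$, and each supplements $Q$ in that group.
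\end{proof}

\begin{proof}[Proof of Theorem \ref{solv}]
Choose an isomorphism $f_0$ for which $Y=\sg{H,f_0^{-1}Hf_0}$ has the least order. Put $R'=f_0^{-1}Rf_0$, $H'=f_0^{-1}Hf_0$ and $X=Y\cap A$. By Lemma \ref{schur}, $H$ normalizes $A$, and $f^{-1}\sigma_mf\in A\sigma_m$ for every isomorphism $f$. Hence $X\trianglelefteq Y$ and $Y=HX=H'X$, and (a) and (b) follow. Every $Y$-conjugate of $H'$ is $f^{-1}Hf$ for some $f\in f_0X$. The choice of $f_0$ therefore gives
\begin{equation}\label{min}
Y=\sg{H,y^{-1}H'y}\quad\text{for all }y\in Y.
\end{equation}
Property \eqref{min} passes to the action of $Y$ on any block system. In that action $H$ and $H'$ again induce abelian regular groups extended by their multipliers.

Assume that $Y$ is not solvable. Take a maximal chain of block systems, and replace $Y$ by its action on the coarsest member on which it is not solvable. Then $Y$ has a minimal block system $\cB$ whose kernel $K$ is not solvable. Let $K_0$ be the solvable radical of $K$, and let $N/K_0=Q_1\times\dots\times Q_k$ be a minimal normal subgroup of $Y/K_0$ inside $K/K_0$. The $Q_j$ are non-abelian simple groups.

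We shall attach to each $Q_j$, compatibly with the action of $Y$, a $Q_j$-class $\cC_j$ of non-trivial solvable subgroups of $\aut(Q_j)$ such that
\begin{equation}\label{fix}
\text{each of $N_H(Q_j)$ and $N_{H'}(Q_j)$ normalizes a member of $\cC_j$.}
\end{equation}
Then each of $H$ and $H'$ fixes a point of $\cC_1\times\dots\times\cC_k$. The group $N$ is transitive on this set, so by \eqref{min} all of $Y$ fixes a point. This is a contradiction, as $|\cC_j|>1$. The choice of $\cC_j$ depends on the primitive group $Y_B^B$ induced on a block $B\in\cB$ by its stabilizer.

\case{1} $Y_B^B$ is affine.

As $K$ is not solvable, $|B|>4$, and so $|B|$ is odd. By Lemma \ref{inv}, the stabilizers of $B$ in $R$ and in $R'$ both induce the socle. Let $K(B)\trianglelefteq K$ consist of the elements that act on $B$ as elements of the socle. The intersection of all the $K(B)$ is abelian and contains their iterated commutator subgroup. Since $Q_j$ is perfect, there is a block $B$ with $Q_j\not\le K(B)K_0/K_0$. Then $K(B)$ centralizes $Q_j$.

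Let $\sigma\in H$ be a multiplier at a point $b\in B$. It acts on $B$ as a scalar, so $[K,\sigma]\le K(B)$. Thus $t^{-1}\sigma t\sigma^{-1}$ centralizes $Q_j$ for every $t\in Q_j$. This forces $\sigma$ to normalize $Q_j$, and then to centralize it. Hence $N_H(Q_j)=N_R(Q_j)H_b$, where $H_b$ acts trivially on $Q_j$. The inversion in $H_b$ inverts $N_R(Q_j)$, so $N_H(Q_j)$ induces a $2$-group on $Q_j$. The same holds for $H'$. Thus \eqref{fix} holds for the class of Sylow $2$-subgroups of $Q_j$.

\case{2} $Y_B^B$ is not affine.

Now $K_0=1$, and $N$ induces the socle $Q^l$ on every block. Each $Q_j$ is mapped isomorphically onto a simple factor of the socle on some block. Use this action of degree $m$ and Lemma \ref{class} to define $\cC_j$. By Li's theorem, $R\cap K$ normalizes $Q_j$, and its image in $\aut(Q_j)$ is one of the groups $L_i$.

The class $\cC_j$ does not depend on the block chosen. By Lemma \ref{class}, only $(A_6,6)$ needs an argument, and there the image of $R\cap K$ is regular in just one of the two actions of degree $6$. So the classes are compatible with $Y$. Some member of $\cC_j$ is the image of a subgroup of $R$, and $H$ normalizes that subgroup. The same holds for $R'$ and $H'$, which proves \eqref{fix}.

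\medskip

We conclude that the original group $Y$ is solvable. Suppose that (c) fails. The ratios in a maximal chain of block systems of $Y$ are prime powers, so one of them is $4$. After passing to a quotient action, we have a minimal block system whose blocks are the orbits of both of the cyclic Sylow $2$-subgroups $R_2$ and $R_2'$. Conjugating $H'$, we may assume that $\sg{R_2,R_2'}$ is a $2$-group. A $2$-subgroup of $S_4$ has at most one cyclic subgroup of order $4$. Hence the involutions of $R_2$ and $R_2'$ have the same orbits. By \eqref{min} these form a block system of $Y$, contrary to minimality.
\end{proof}

\section{A Sylow type theorem}

In this section we prove a more precise form of Theorem \ref{MAIN2}. A {\em partial character} of an abelian group is a complex function that is a linear character on some subgroup, its {\em support}, and vanishes elsewhere. If $\varphi$ is a partial character of $G$ and $\varphi_p$ is its restriction to $G_p$, then
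\begin{equation}\label{prod}
\varphi(x)=\prod_p\varphi_p(x_p)\qquad(x\in G).
\end{equation}

Let $g$ be a permutation of an abelian group $V$ with $g(0)=0$. Denote by $W(g)$ the group generated by the translations $t$ of $V$ and their conjugates $g^{-1}tg$. A subgroup $J\le V$ is {\em $g$-flat} if both $w(J)$ and $gw(J)$ are cosets of subgroups for every $w\in W(g)$.

A map $h$ between $\F_p$-spaces is {\em homogeneous} if $h(\lambda x)=\lambda h(x)$ for all $\lambda\in\F_p$. A permutation of an $\F_p$-space is {\em triangular} with respect to a pair of bases, one for the source and one for the target, if it has the form
\[
(x_1,\dots,x_k)\mapsto\big(x_1,\ x_2+h_2(x_1),\ \dots,\ x_k+h_k(x_1,\dots,x_{k-1})\big).
\]

\begin{thm}\label{local}
There are an isomorphism $f$ and a set $\Phi$ of partial characters of $G$ with the following properties, where $f_p$ is the restriction of $f$ to $G_p$.
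\begin{enumerate}[(1)]
\item $f(0)=0$, $f(G_p)=G_p$, and $W(f_p)$ is a $p$-group for every $p$.
\item If $G_p$ is elementary abelian, then $f_p$ is homogeneous, and triangular with respect to some pair of bases.
\item The characteristic function $1_S$ is a linear combination of the members of $\Phi$.
\item For $\varphi\in\Phi$, the function $\varphi\circ f^{-1}$ is a partial character, and the support and the kernel of $\varphi_p$ are $f_p$-flat.
\end{enumerate}
\end{thm}

Fix $f_0$ and $X$ as in Theorem \ref{solv}. Let $\cR$ be the set of all $X$-conjugates of $R$ and of $f_0^{-1}Rf_0$. The inversions of every $P\in\cR$ normalize $X$. The group $X$ acts unitarily on the space $\C^G$ of complex functions on $G$.

Let $P\in\cR$. Given subgroups $Z\le J\le P$, a $J$-orbit $\Delta$ and a character $\chi$ of $Z$, consider the functions $\varphi$ that vanish outside $\Delta$ and satisfy
\[
\varphi(z(x))=\chi(z)\varphi(x)\qquad(z\in Z,\ x\in G).
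\]
We call the space of these functions a {\em $P$-cell}. Its dimension is $|J:Z|$. A {\em cell} is a subspace of $\C^G$ that is a $P$-cell for every $P\in\cR$. For example, $\C^G$ is a cell. We refine cells by means of abelian normal subgroups, as in the classical proof that nilpotent groups are monomial.

\begin{lem}\label{split}
Let $\cV$ be a cell with $\dim\cV>1$, let $F$ be its stabilizer in $X$, and let $\bar F$ be the group induced by $F$ on $\cV$. Then $\bar F$ has a non-scalar abelian normal subgroup whose weight spaces are cells.
\end{lem}

\begin{proof}
For $P\in\cR$ we use the notation $Z,J,\Delta,\chi$ above. Note that $J\le F$. Let $\cZ$ be the partition of $\Delta$ into $Z$-orbits. Its members are the minimal supports of non-zero functions in $\cV$. So $\Delta$ and $\cZ$ are $F$-invariant and independent of $P$. The space $\cV$ is a direct sum of lines, one for each member of $\cZ$, and $\bar F$ permutes these lines. The kernel $D$ of this action is an abelian normal subgroup.

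Suppose that $D$ is not scalar. The supports of its weight spaces form an $F$-invariant partition of $\Delta$, so they are the orbits of a subgroup between $Z$ and $J$. The weight spaces are thus $P$-cells for each $P$, and we are done. From now on $D$ is scalar.

Let $\cB$ be a minimal $F$-invariant partition of $\Delta$ strictly coarser than $\cZ$. It is the orbit partition of a subgroup $L$ with $Z<L\le J$. For $B\in\cB$ let $\cZ_B$ be the set of members of $\cZ$ in $B$, and let $\cV_B$ consist of the functions in $\cV$ that vanish outside $B$. The stabilizer $F_B$ induces on $\cZ_B$ a solvable primitive group, whose socle is an elementary abelian $p$-group.

The group $L$ induces this socle. For odd $p$ this follows from Lemma \ref{inv}: an inversion of $P$ at a point of $B$ maps $\cV$ to its complex conjugate, whose stabilizer is also $F$, and so it normalizes $F_B$. For $p=2$ the only possible exception is $L/Z\cong\Z_4$. In that case Theorem \ref{solv}(c) gives a subgroup $P_0\le P$ of order $\equiv2\pmod 4$ whose orbits are blocks of $X$. The orbits of $Z(L\cap P_0)$ on $\Delta$ then contradict the minimality of $\cB$.

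Let $E\trianglelefteq\bar F$ consist of the elements that fix every $B\in\cB$ and act on $\cZ_B$ as elements of the socle. It contains $D$ and the image of $L$ for every $P$, and $W=E/D$ is an elementary abelian $p$-group. By primitivity,
\begin{equation}\label{trans}
\text{every non-zero $F$-invariant subspace of $W$ is transitive on each $\cZ_B$.}
\end{equation}

\noindent{\sc Claim.} There is an abelian normal subgroup $E_0$ of $\bar F$, contained in $E$, that contains the image of $L$ for every $P\in\cR$.

\medskip

We may assume that $E$ is not abelian. Commutators in $E$ are scalars, and they define a non-zero $F$-invariant alternating form on $W$. The form is non-degenerate. Indeed, otherwise the center of $E$ is transitive on $\cZ_B$ by \eqref{trans}. An element of $E$ that is trivial on $\cZ_B$ is then scalar on $\cV_B$. Hence $E$ is abelian on $\cV_B$, and all commutators are trivial.

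Fix $B$ and $P$. Let $\Lambda$ be the kernel of $W$ on $\cZ_B$, and let $\bar L$ be the image of $L$ in $W$. Then $W=\Lambda\oplus\bar L$. Both summands are totally isotropic, since $L$ is abelian and the preimage of $\Lambda$ is diagonal on $\cV_B$. So they are dual to each other. The group $J$ centralizes $\bar L$, and hence also $W/\bar L$; thus it acts on $W$ as a $p$-group. A $J$-fixed vector of $\Lambda$ acts trivially on all of $\cZ$, because $J$ is transitive on $\cB$. Therefore
\begin{equation}\label{cent}
C_W(J)=\bar L\ne W.
\end{equation}

If $p=2$, then $|L:Z|$ is even, and so is $|J:L|$ by \eqref{cent}. Also, some permutation acts on $\cV$ as $-1$. Applying it to a function supported on one $Z$-orbit, we get $-1\in\chi(Z)$, so $|Z|$ is even. This contradicts $8\nmid|G|$. Hence $p$ is odd.

Let $\iota$ be the inversion of $P$ at a point of $B$. Viewing $W$ as a permutation group on $\cZ$, we see that $\iota$ normalizes $W$, preserves $\Lambda$, and acts as $-1$ on $\bar L$. Conjugation by $\iota$ is realized on $\bar F$ by the antilinear map $\varphi\mapsto\overline{\varphi\circ\iota}$ of $\cV$, so it changes the sign of the form. By duality, $\iota$ acts as $+1$ on $\Lambda$.

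Let $F^W$ be the group induced by $F$ on $W$, and let $C$ be its subgroup acting trivially on both $\Lambda$ and $W/\Lambda$. This is an elementary abelian $p$-group. For $x\in F_B$, the element $x\iota x^{-1}\iota\in F$ induces some $c\in C$, and $\iota$ inverts $c$. With $d=c^{(p+1)/2}$ we have $d\iota d^{-1}=x\iota x^{-1}$ on $W$. Comparing $(-1)$-eigenspaces gives $x\bar L=d\bar L$. As $F=F_BJ$, the $F$-orbit of $\bar L$ is a $C$-orbit, and its length is a power of $p$.

Take a Sylow $p$-subgroup of $F^W$ containing the image of $J$. It is transitive on this orbit. It also fixes a non-zero vector, which lies in $\bar L$ by \eqref{cent}. Hence the $F$-conjugates of $\bar L$ have a non-zero intersection. Since $\bar L$ is regular on $\cZ_B$, \eqref{trans} shows that $\bar L$ is $F$-invariant. If $\bar L'$ comes from another member of $\cR$, then it is $F$-invariant too, and $J$ fixes a non-zero vector of it. So $\bar L\cap\bar L'\ne0$ by \eqref{cent}, and $\bar L=\bar L'$ by \eqref{trans}. The preimage $E_0$ of $\bar L$ proves the claim.

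\medskip

The space $\cV_B$ is the sum of one-dimensional weight spaces of $L$, one for each extension of $\chi$ to $L$. These lines are $E_0$-invariant. So a weight space of $E_0$ is a sum of such lines, lying over distinct blocks and belonging to a single extension $\tilde\chi$. If $t\in J$ maps one of these blocks to another, then it maps the first line to the second, and so stabilizes the weight space. The union of the blocks is therefore an orbit of the stabilizer $J_1\ge L$ of the weight space in $J$. Thus the weight space is the $P$-cell given by $L\le J_1$ and $\tilde\chi$. This holds for every $P\in\cR$, and the lemma follows.
\end{proof}

\begin{lem}\label{coord}
Some $f\in f_0X$ satisfies (1) and (2) of Theorem \ref{local}.
\end{lem}

\begin{proof}
By P.~Hall's theorems \cite[Section I.4]{DH92}, the Sylow bases of the solvable group $X$ are conjugate, and a Sylow basis of a subgroup extends to one of $X$. Take a Sylow basis $\{X_p\}$ with $R_p\le X_p$. It meets some point stabilizer in a Sylow basis. Conjugating by a translation, we may take that point to be $0$. The $X_p$-orbit of $0$ then has length $|G_p|$, so it is $G_p$. Choose $f\in f_0X$ with $f^{-1}R_pf\le X_p$ for all $p$. Composing $f$ on the left with a translation, we arrange that $f(0)=0$. Then (1) holds.

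Let $V=G_p$ be elementary abelian. The $p$-group $W(f_p)$ permutes the cosets of each member of a complete flag $V=V_1>\dots>V_{k+1}=0$. The map $f_p$ carries these partitions to the coset partitions of a flag $(V_i')$. Choose $e_i\in V_i\setminus V_{i+1}$ and put $e_i'=f_p(e_i)$. In the action of $W(f_p)$ on $V/V_{i+1}$, the kernel on $V/V_i$ contains a central subgroup of order $p$. This lies in both abelian regular subgroups, as they are self-centralizing. Comparing images of $0$, we get $f_p(x+e_i)\equiv f_p(x)+e_i'$ modulo $V_{i+1}'$. So $f_p$ is triangular with respect to $(e_i)$ and $(e_i')$.

Let $U\cong\F_p^*$ be the group of multipliers at $0$ that are trivial on all $G_q$ with $q\ne p$. The elements $c_\sigma=f^{-1}\sigma f\sigma^{-1}$, $\sigma\in U$, generate a subgroup $C\le X$. It is normalized by $U$, because $c_{\tau\sigma}=c_\tau\cdot\tau c_\sigma\tau^{-1}$. It acts trivially on $G_q$ for $q\ne p$. On $V$ its elements are triangular with respect to $(e_i),(e_i)$, so it induces a $p$-group $C^V$. By the Schur--Zassenhaus theorem, the complements $f_p^{-1}Uf_p$ and $U$ of $C^V$ in $C^VU$ are conjugate under $C^V$. Hence for some $c\in C$, the restriction of $fc$ to $V$ commutes with $U$, that is, it is homogeneous.

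Replacing $f$ by $fc$ leaves the other $f_q$ unchanged. It keeps $f_p$ triangular, and so it preserves (1). We do this for each $p$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Take $f$ from Lemma \ref{coord}. Let $M$ be convolution by $1_S$. This operator commutes with $X$. Write $\C^G$ as an orthogonal sum of $M$-invariant cells permuted by $X$, with as many summands as possible. A summand of dimension greater than $1$ could be split by Lemma \ref{split}. The pieces are orthogonal, $M$-invariant and permuted by the stabilizer of the summand, so the splitting could be carried over its $X$-orbit. Hence all summands have dimension $1$.

For each summand whose support contains $0$, take the function $\varphi$ in it with $\varphi(0)=1$. Let $\Phi$ be the set of these functions. By orthogonality $1_{\{0\}}$ lies in the span of $\Phi$, and therefore so does $1_S=M1_{\{0\}}$. This is (3).

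Each summand is a $P$-cell for $P=R$ and for $P=f^{-1}Rf$. Thus $\varphi$ and $\varphi\circ f^{-1}$ are partial characters for $\varphi\in\Phi$. For the same reason, if $J$ is the support or the kernel of $\varphi$, then $x(J)$ and $fx(J)$ are cosets of subgroups for all $x\in X$. Every element of $W(f_p)$ is induced by some $x\in X$ that preserves $G_p$. Intersecting with $G_p$, we find that $J\cap G_p$ is $f_p$-flat. This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN2}]
Write $1_S=\sum_{\varphi\in\Phi}a_\varphi\varphi$. We have $1_T=1_S\circ f^{-1}$. Applying \eqref{prod} to $\varphi$ and to $\varphi\circ f^{-1}$ gives
\begin{equation}\label{ST}
1_S(x)=\sum_{\varphi}a_\varphi\prod_p\varphi_p(x_p),\qquad
1_T(x)=\sum_{\varphi}a_\varphi\prod_p\varphi_p\big(f_p^{-1}(x_p)\big).
\end{equation}
The theorem follows.
\end{proof}

\section{Flat subspaces of $\F_p^k$}

By \eqref{ST}, we may replace each $f_p$ by any map that has the same effect on the functions $\varphi_p$. The next theorem will provide a linear one. Throughout the section $p$ is an odd prime.

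\begin{thm}\label{flat}
Let $k\le\min\{p,5\}$, and let $g$ be a homogeneous triangular permutation of $V=\F_p^k$. Then there is a linear map $\psi$ such that $\psi(J)=g(J)$ for every $g$-flat subspace $J$, and $g$ and $\psi$ are triangular with respect to a common pair of bases.
\end{thm}

For an $\F_p$-valued function $h$ on a vector space, let $D(h)$ be the set of vectors $u$ such that $t\mapsto h(y+tu)$ is affine for every $y$. Functions are identified with polynomials of degree less than $p$ in each variable. In a homogeneous function, every monomial has degree $\equiv1\pmod{p-1}$. A {\em line} is a subspace of dimension $1$.

\begin{lem}\label{scalar}
If $h:\F_p^m\to\F_p$ is homogeneous and $m<p$, then $h$ is linear on the span of $D(h)$.
\end{lem}

\begin{proof}
Choose a basis of the span inside $D(h)$. In these coordinates the restriction of $h$ has degree at most $1$ in each variable. All its monomials thus have degree less than $p$, and hence degree $1$.
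\end{proof}

\begin{lem}\label{two}
Let $F:\F_p^m\to\F_p^r$ be homogeneous, where $m+r\le\min\{p,5\}$.
\begin{enumerate}[(1)]
\item There is a linear map $F_0$ such that $\lambda F_0=\lambda F$ on $D(\lambda F)$ for every linear functional $\lambda$ on $\F_p^r$.
\item If $m=r=2$ and no $\lambda F$ with $\lambda\ne0$ is linear, then the sets $D(\lambda F)$, $\lambda\neq0$, lie in the union of two lines.
\item Theorem \ref{flat} holds for $g(x,n)=(x,n+F(x))$, with $\psi(x,n)=(x,n+F_0(x))$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear for $m=1$, and follows from Lemma \ref{scalar} for $r=1$.

Let $m=2$, so that $r\le p-2$. Suppose that $h=\lambda F$ is not linear and $D(h)\ne0$. By Lemma \ref{scalar}, $D(h)$ is a line $U$. Taking $U$ as the first axis, we have $h=x_1a(x_2)+b(x_2)$, where $b$ is linear and $a$ is constant on $\F_p^*$. So, modulo linear functions, $h$ is a multiple of a fixed non-zero homogeneous function $d_U$ supported on $U$.

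A non-zero linear function is non-zero on $p$ lines. Hence any $p-1$ of the $d_U$ are independent modulo linear functions. It follows that at most $r$ lines $U_i$ occur, which proves (2). Moreover, functionals $\lambda_i$ with $D(\lambda_iF)=U_i$ are independent modulo the space of those $\lambda$ for which $\lambda F$ is linear. We can therefore choose $F_0$ with $\lambda F_0=\lambda F$ for all the latter $\lambda$, and with $\lambda_iF_0=\lambda_iF$ on $U_i$. This gives (1) for $m=2$.

The case $(m,r)=(3,2)$ remains, and here $p\ge5$. Suppose first that there are a basis $u_1,u_2,u_3$ and pairwise independent $\lambda_1,\lambda_2,\lambda_3$ with $u_i\in D(\lambda_iF)$. Use this basis for coordinates. A monomial divisible by $x_i^2x_j^2$, $i\neq j$, occurs neither in $\lambda_iF$ nor in $\lambda_jF$, and so in no $\lambda F$. Thus, with $F_0$ the linear part of $F$, we have $\lambda F=\lambda F_0+h_1+h_2+h_3$, where
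\[
h_3=(bx_1+cx_2)x_3^{p-1}+ex_1x_2x_3^{p-2},
\]
and $h_1,h_2$ have the same shape with the variables permuted. Let $u=(\alpha,\beta,\kappa)\in D(\lambda F)$. The second difference of $\lambda F$ along $u$ vanishes. Hence so does its part of degree $p-2$, which is $\partial_u^2(h_1+h_2+h_3)$. The monomials $x_1x_3^{p-3}$, $x_2x_3^{p-3}$ and $x_3^{p-2}$ arise only from $h_3$, and their coefficients give
\[
\kappa(b\kappa-2e\beta)=0,\qquad\kappa(c\kappa-2e\alpha)=0,\qquad\kappa(b\alpha+c\beta)=e\alpha\beta.
\]
If $\kappa\ne0$, then $3e\alpha\beta=0$, and so $e\alpha\beta=b\alpha+c\beta=0$. Thus $h_3(u)=0$ whether or not $\kappa=0$. By symmetry $h_1(u)=h_2(u)=0$, as required.

Suppose that there is no such basis. Apply Rado's theorem on independent transversals to the sets $D(\lambda F)$, with $\lambda\neq0$ taken up to scalars. It gives a subspace $\Pi$ of dimension $d\le2$ that contains all but at most $2-d$ of these sets. If $d=2$, apply the case $m=2$ to the restriction of $F$ to $\Pi$, and extend linearly. If $d\le1$, take a basis $\lambda_1,\lambda_2$ that includes the exceptional functionals. Each $\lambda_iF$ is linear on $\Pi$ and on the span of $D(\lambda_iF)$, so we may let $\lambda_iF_0$ agree with it on both. This completes (1).

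For (3), let $J$ be flat, let $U$ be its projection to $\F_p^m$, and put $J_0=\{n:(0,n)\in J\}$. The cosets of $J$ are mapped to affine subspaces, so $F$ is affine modulo $J_0$ on every coset of $U$. Hence $U\subseteq D(\lambda F)$ whenever $\lambda(J_0)=0$. Therefore $F\equiv F_0$ modulo $J_0$ on $U$, and $g(J)=\psi(J)$.
\end{proof}

We use some immediate properties of flat subspaces. They are closed under intersection, and they do not change when $g$ is composed on the left with an invertible linear map. Suppose that $g$ permutes the cosets of a subspace $B$. Then $B$ is flat, and so is $J+B$ for every flat $J$. Moreover, $J\cap B$ and $(J+B)/B$ are flat for the maps induced on $B$ and on $V/B$.

\begin{lem}\label{shear}
Let $g(y,n,v)=(\bar g(y),\,n+F(y),\,v+\varepsilon(y,n))$ be a permutation fixing $0$, where $y\in\F_p^m$, $n\in\F_p^r$ and $v\in\F_p$. Suppose that $\bar g$ permutes the cosets of a subspace $U$, and that a flat subspace $J$ is the graph of a linear function on $U\times\F_p^r$. Then one of the following holds:
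\begin{enumerate}[(1)]
\item $\varepsilon(y,n)=a\cdot n+b(y)$ for a constant vector $a$;
\item some hyperplane of $J$ is flat and projects onto $U$.
\end{enumerate}
\end{lem}

\begin{proof}
The part of $J$ with $y=0$ is $\{(0,n,c\cdot n):n\in\F_p^r\}$ for some $c$. It is flat, so $\varepsilon(y,n)=a(y)\cdot n+b(y)$. Suppose that $a(y_0)\ne a(0)$, and put $s=(y_0,0,0)$. The set $J^*=g^{-1}(g(J)+g(s))-s$ is the image of $J$ under an element of $W(g)$ fixing $0$, and so it is a flat subspace. It is again a graph over $U\times\F_p^r$, with $c+a(0)-a(y_0)$ in place of $c$. Thus $J\cap J^*$ is cut out of $J$ by one linear equation that involves $n$. This gives (2).
\end{proof}

In case (1) we can make $a=0$ by composing $g$ on the left with a triangular linear map. We do so below without further mention.

\begin{proof}[Proof of Theorem \ref{flat}]
A homogeneous function of one variable is linear. So we may assume that $k\ge3$, and we only consider pairs of bases in which $g$ is triangular and leaves the first two coordinates unchanged. Let $w,v$ be the last two coordinates, $e_w,e_v$ the corresponding basis vectors, and $\Pi=\sg{e_w,e_v}$. If $k=5$, then
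\begin{equation}\label{form}
g(x,z,w,v)=\big(x,\ z+\gamma(x),\ w+\delta(x,z),\ v+\varepsilon(x,z,w)\big),\qquad x\in\F_p^2,
\end{equation}
and we write $B$ for the subspace $x=0$.

\case{1} In some pair of bases, $g(y,w,v)=(y,\,w+\delta(y),\,v+\varepsilon(y,w))$ with $y\in\F_p^{k-2}$. This always applies if $k\le4$.

If $\varepsilon=aw+b(y)$ with $a$ constant, use Lemma \ref{two}(3). Otherwise take, by Lemma \ref{scalar}, linear functions $\delta_0$ and $\varepsilon_0$ that agree with $\delta$ on $D(\delta)$ and with $\varepsilon$ on $D(\varepsilon)$, respectively. Put $\psi(y,w,v)=(y,\,w+\delta_0(y),\,v+\varepsilon_0(y,w))$.

Let $J$ be flat, with projections $U$ to the $y$-space and $\bar J$ to the $(y,w)$-space. If $\Pi\le J$, then $g$ and $\psi$ both fix $J$. So let $\Pi\not\le J$. We claim that $\delta$ is affine on every coset of $U$. If $J\cap\Pi\le\sg{e_v}$, then $\bar J$ is a graph over $U$, and the claim follows from the flatness of $\bar J$. Otherwise Lemma \ref{shear} gives a flat subspace that projects isomorphically onto $U$, and the claim follows in the same way.

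Thus $\psi\equiv g$ modulo $\sg{e_v}$ on $J$, which suffices if $e_v\in J$. Let $e_v\notin J$. The map $(y,w)\mapsto(y,w+\delta(y))$ is affine on every coset of $\bar J$, and so the flatness of $J$ shows that $\varepsilon$ is too. Hence $\bar J\subseteq D(\varepsilon)$, and $\psi=g$ on $J$. Note that throughout this case $\psi$ is triangular in the given bases.

\case{2} Case 1 does not apply, but in some pair of bases the function $\delta$ in \eqref{form} is independent of $z$.

With $n=(z,w)$ we have $g(x,n,v)=(x,\,n+F(x),\,v+\varepsilon(x,n))$. No $\lambda F$ with $\lambda\ne0$ is linear, since otherwise a change of coordinates would lead to Case 1. By Lemma \ref{two}(2), the sets $D(\lambda F)$ lie in the union of two distinct lines $U_1,U_2$. By Lemma \ref{two}(3), we may assume that (1) of Lemma \ref{shear} fails.

We claim that a flat $J$ with $B\not\le J$ projects into $U_1$ or into $U_2$. If not, its projection contains a third line $U$. Intersecting $J$ with $U\times\F_p^3$, we may assume that the projection equals $U$. As $U$ lies in no $D(\lambda F)$, every flat subspace with projection $U$ maps onto $U\times\F_p^2$ modulo $\sg{e_v}$, and so has dimension at least $3$. In particular, $J$ is a graph over $U\times\F_p^2$. But then Lemma \ref{shear}(2) gives such a subspace of dimension $2$. The claim follows.

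Let $F_0$ be the linear map that agrees with $F$ on $U_1$ and $U_2$. Let $\varepsilon_i$ be the restriction of $\varepsilon$ to $U_i\times\F_p^2$. By Lemma \ref{scalar}, $\varepsilon$ is linear on the span of each $D(\varepsilon_i)$, so some linear $\varepsilon_0$ agrees with $\varepsilon$ on both spans. Put $\psi(x,n,v)=(x,\,n+F_0(x),\,v+\varepsilon_0(x,n))$.

Both $g$ and $\psi$ fix every subspace containing $B$. If a flat $J$ projects into $U_i$, then $\psi\equiv g$ modulo $\sg{e_v}$ on $J$. If moreover $e_v\notin J$, then $J$ projects into $D(\varepsilon_i)$, because $F$ is linear on $U_i$; so $\psi=g$ on $J$.

\case{3} Neither Case 1 nor Case 2 applies.

Now $\gamma$ is not linear, so $D(\gamma)$ lies in a line $U_0$. We claim that a flat $J$ with $B\not\le J$ lies in the hyperplane $V_0=U_0\times\F_p^3$. If not, we may assume as before that $J$ projects onto a line $U\ne U_0$ of the $x$-plane. Since $U\not\subseteq D(\gamma)$, the projection of $J$ to the $(x,z)$-space is $U\times\F_p$. Hence $\Pi\not\le J$.

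We reduce to the case $J\cap\Pi=\sg{e_v}$. If $J\cap\Pi=0$, replace $J$ by $J+\sg{e_v}$. If $J\cap\Pi$ is a line other than $\sg{e_v}$, apply Lemma \ref{shear} with $y=(x,z)$. Its second alternative returns us to the case $J\cap\Pi=0$. Under the first, we may take $\varepsilon$ independent of $w$. Then any change of basis in $\Pi$ preserves the form \eqref{form}, and we choose one with $J\cap\Pi=\sg{e_v}$.

Now apply Lemma \ref{shear} to $J/\sg{e_v}$ in $V/\sg{e_v}$, with $y=x$ and $n=z$. The first alternative leads to Case 2, and the second gives $U\subseteq D(\gamma)$. Both are impossible, and the claim is proved.

By Case 1, there is a triangular linear map of $V_0$ with the required property for the restriction of $g$. Extend it to $V$ so that it fixes a vector $(x',0,0,0)$ with $x'\notin U_0$. The extension $\psi$ is triangular and, like $g$, fixes every subspace containing $B$.
\end{proof}

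\section{Proof of Theorem \ref{MAIN1}}

\begin{proof}[Proof of Theorem \ref{MAIN1}]
The necessity was recalled in the introduction. Suppose that each $G_p$ is elementary abelian or $\Z_4$, so that $8\nmid|G|$, and let $\cay(G,S)\cong\cay(G,T)$. Take $f$ and $\Phi$ from Theorem \ref{local}. It is enough to find $\psi_p\in\aut(G_p)$ such that
\begin{equation}\label{goal}
\varphi_p\circ\psi_p^{-1}=\varphi_p\circ f_p^{-1}\quad\text{for all }\varphi\in\Phi.
\end{equation}
Indeed, by \eqref{ST} the automorphism $\prod_p\psi_p$ of $G$ then maps $S$ to $T$.

For $p=2$, the map $f_2$ is itself an automorphism. This is clear if $G_2\le\Z_2^2$. If $G_2\cong\Z_4$, then the $2$-group $W(f_2)\le S_4$ has only one cyclic subgroup of order $4$, so $f_2$ normalizes the translations.

Let $p$ be odd, put $g=f_p$, and let $\psi_p=\psi$ be given by Theorem \ref{flat}. The support $J$ and the kernel $K$ of $\varphi_p$ are flat. So both sides of \eqref{goal} are partial characters with support $g(J)$ and kernel $g(K)$. If $J=K$, we are done. Otherwise $|J:K|=p$, and it suffices to compare the two sides at one point of $g(J)\setminus g(K)$.

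Use the pair of bases in which $g$ and $\psi$ are triangular. Let $V_i$ and $V_i'$ be the subspaces of the source and of the target on which the first $i-1$ coordinates vanish. Take the largest $i$ with $J\cap V_i\not\le K$, and choose $e\in(J\cap V_i)\setminus K$. Then
\[
g(e)-\psi(e)\in g(J)\cap V_{i+1}'=g(J\cap V_{i+1})\subseteq g(K).
\]
Hence both sides of \eqref{goal} take the value $\varphi_p(e)$ at $g(e)$. The theorem is proved.
\end{proof}

We close by showing that the rank $p+1$ cannot be admitted in Theorem \ref{MAIN1}. The isomorphism below has the triangular shape used by Somlai \cite{Som11} and his predecessors for elementary abelian groups. The new ingredient is the multiplication on a cyclic factor.

\begin{exm}\label{sharp}
Let $p$ be any prime, and let $q_0,\dots,q_p$ be distinct primes congruent to $1$ modulo $p$. Then $\Z_p^{p+1}\times\Z_{q_0\cdots q_p}$ is not a DCI-group.

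Let $u_0,\dots,u_p$ span the lines of $\F_p^2$. Define $\pi:\F_p^{p+1}\to\F_p^2$ by $\pi(z)=\sum z_iu_i$, and put $Z=\ker\pi$. Our group is $G=\F_p^2\times Z\times\prod\F_{q_i}$. For a linear map $\mu:\F_p^2\to\F_p^{p+1}$ with coordinates $\mu_i$, we have
\begin{equation}\label{trace}
\sum_i\mu_i(u_i)=\operatorname{tr}(\pi\mu).
\end{equation}
Define $d:\F_p^2\to\F_p^{p+1}$ by $d_i(tu_i)=t$ and $d_i(x)=0$ for $x\notin\sg{u_i}$. Then $\pi d$ is the identity. Let $\nu$ be a linear right inverse of $\pi$, so that $F=d-\nu$ takes values in $Z$. Put
\[
s_i(x)=F_i(x+u_i)-F_i(x)=1_{\sg{u_i}}(x)-\nu_i(u_i).
\]
Then $s_i(x+u_i)=s_i(x)$, and $\sum_is_i(x)=1-2=-1$ for all $x$ by \eqref{trace}.

Choose $\omega_i\in\F_{q_i}^*$ of order $p$. For $j\in\F_p$ let
\[
B_j=\Big\{\big(0,0,(\omega_i^{j_i})_i\big):\sum_i j_i=j\Big\},\qquad
S_j=B_j\cup\bigcup_i\big\{(u_i,z,a)\in G:a_i=\omega_i^{z_i}\big\}.
\]
The two properties of the $s_i$ show that $(x,z,a)\mapsto\big(x,\,z+F(x),\,(\omega_i^{s_i(x)}a_i)_i\big)$ is an isomorphism from $\cay(G,S_0)$ to $\cay(G,S_{-1})$.

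Suppose that $\alpha\in\aut(G)$ maps $S_0$ to $S_{-1}$. It multiplies each $a_i$ by a constant $m_i$, and it maps $B_0$ to $B_{-1}$. It also preserves each set in the union above, because the $i$th set restricts only the coordinate $a_i$. Hence $\alpha(x,0,0)=(x,\mu(x),0)$ for a linear map $\mu$ into $Z$, and $m_i=\omega_i^{\mu_i(u_i)}$. By \eqref{trace}, $\alpha(B_0)=B_0$, a contradiction.
\end{exm}

For $p=2,3$ both factors in this example are DCI-groups. So the conjecture of Kov\'acs and Muzychuk does need a restriction such as the one in Theorem \ref{MAIN1}.

\end{document}
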